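\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\S{{\mathbb{S}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\db{{\bar\partial}}

\begin{document}
\title[Exceptional minimal surfaces: a short proof]
{A short proof of the characterisation of exceptional minimal surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42}
\keywords{Minimal surface, sphere, Hopf differentials, exceptional surface,
$a$-invariants, Frenet equations}

\begin{abstract}
A minimal surface in a sphere is exceptional when its Hopf differentials of
all orders are holomorphic. Vlachos characterised these surfaces by
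Ricci-type equations for their $a$-invariants, and showed that a solution
determines the surface up to one angle for each non-zero Hopf differential.
We give a short, self-contained proof of this result. The Frenet equations
are expressed through one operator whose blocks have rank one, and the
Ricci-type equations come from an identity for $2\times2$ projections.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Calabi \cite{Cal} and Chern \cite{Ch}, minimal surfaces in
spheres have been studied through their osculating spaces, much as curves
are studied through their Frenet frames. Each higher normal space contains a
curvature ellipse, and a Hopf differential measures how far this ellipse is
from being a circle. The surface is \textit{exceptional} if all these
differentials are holomorphic.

The main result of Vlachos \cite[Theorems 2 and 3]{V3} describes exceptional
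surfaces by their $a$-invariants, the sums and differences of the semi-axes
of the ellipses. These functions are of absolute value type and solve a
system of Ricci-type equations. On a simply connected surface, every such
solution comes from a family of exceptional surfaces, with one parameter for
each non-zero Hopf differential. This extends results of Tribuzy and
Guadalupe \cite{TG} and Eschenburg and Tribuzy \cite{ET} in dimension four.
Surfaces whose ellipses are circles, except possibly the last, were studied
by Johnson \cite{J}, Bolton, Pedit and Woodward \cite{BPW} and Miyaoka
\cite{M}. For later work on exceptional surfaces see \cite{TV}.

The proof in \cite{V3} is the only one we know in the general case. It
relies on Asperti's formula for the curvature of the higher normal bundles
\cite{A}, on the description of exceptional surfaces by constant
eccentricity \cite{V2}, on the congruence theorem of \cite{V1}, and on
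lemmas about functions of holomorphic type (cf.\ \cite{EGT}). For existence,
the connection forms are written entry by entry, and the structure equations
are checked separately for circular ellipses, for non-circular ones, and for
the last ellipse.

Our purpose is to give a proof that needs neither those results nor that
division into cases. Differentiation with respect to a complex coordinate
induces a map of rank one from each complexified normal plane to the next.
Hence the Ricci equation of a plane involves only the Hermitian projection
$P$ onto one complex line, and it does so through $P-\bar P$. Whatever the
shape of the ellipse, this difference is diagonal in a null basis. All the
Ricci-type equations, including the Gauss equation, follow at once. Moreover,
all the planes have the same local model, which yields both existence and
uniqueness. Beyond elementary complex analysis and covering spaces, we use
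only that minimal surfaces are real analytic and that a flat bundle over a
disc has a parallel frame. The points where the normal spaces drop rank are
included in the argument.

Several ingredients are borrowed. The Frenet decomposition and the
factorisation at zeros go back to Chern \cite{Ch}. Splitting a Hopf
differential in a null basis and changing its phase is the method of
\cite{ET,V3}; see also \cite{EV}. Sorting a zero curvature equation by degree
is standard for Toda systems, and appears for surfaces with circular ellipses
in \cite{BPW} and, in indefinite signature, in the work of Baraglia \cite{Ba}
and Nie \cite{N}. What we add is the rank one computation, which makes this
approach work for ellipses of any constant eccentricity.

Section 2 sets up the Frenet equations. In Section 3, their integrability
conditions are expressed by the $a$-invariants. The two theorems are stated
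and proved in Section 4.

\section{Preliminaries}
Throughout, $(M,ds^2)$ is a connected oriented surface with Gaussian
curvature $K$. In a complex coordinate $z$ we write $ds^2=\lambda^2|dz|^2$,
$\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, so that
$\Delta=4\lambda^{-2}\partial\db$ and $\Delta\log\lambda=-K$. A real bundle
and its complexification are denoted by the same letter. Inner products are
extended complex bilinearly, $|v|^2=\<v,\bar v\>$, and a star denotes the
Hermitian adjoint.

A minimal surface is an isometric immersion
$f:M\to\S^n\subset\R^{n+1}$ with
\begin{equation}\label{min}
\partial\db f=-|\partial f|^2f .
\end{equation}
Smooth solutions of analytic elliptic systems are real analytic \cite{Mo},
so $f$ is real analytic in complex coordinates. We assume that $n\geq3$ and
that $f$ is substantial, that is, $f(M)$ spans $\R^{n+1}$. We put
$m=[(n-1)/2]$.

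For $r\geq-1$, let $O_r$ be the span of $f$ and its partial derivatives of
order at most $r+1$. By analyticity, the set $M^*$ of \textit{generic}
points, where every $O_r$ has maximal dimension, is open and dense. On $M^*$,
let $N_{-1}=\R f$, and for $r\geq0$ let $N_r$ be the orthogonal complement of
$O_{r-1}$ in $O_r$. Thus $N_0$ is the tangent bundle and $N_r$ is the $r$-th
normal bundle. Let $\xi_r$ be the component of $\partial^{r+1}f$ in $N_r$.
Then $\xi_{-1}=f$, $\xi_0=\partial f$, and
$\xi_r=B_r(\partial,\dots,\partial)$ for $r\geq1$, where $B_r$ is the
$(r+1)$-th fundamental form.

By (\ref{min}), every mixed derivative of $f$ is a combination of derivatives
of lower order. Hence $\xi_r$ and $\bar\xi_r$ span $N_r$, and
\begin{equation}\label{up}
\partial\xi_r\equiv\xi_{r+1},\qquad \partial\bar\xi_r\equiv0
\pmod{O_r},\qquad r\geq0.
\end{equation}
If $N_r$ has rank at most one for some $r\geq0$, then $\xi_r$ is a multiple
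of $\bar\xi_r$, and (\ref{up}) gives $\xi_{r+1}=0$. In that case $O_r$ is
locally constant, so it contains $f(M)$ by analyticity. It follows that
$N_0,\dots,N_{m-1}$ have rank two and $N_m$ has rank $n-2m$.

To treat both parities of $n$ together, we regard $f$ as a map into
$\S^{2m+2}\subset\R^{2m+3}$. We put $V_r=N_r$ for $r<m$, and let $V_m$ be the
plane $O_{m-1}^\perp\subset\R^{2m+3}$. For $0\leq r<m$ we orient $V_r$ by
$(\mathrm{Re}\,\xi_r,-\mathrm{Im}\,\xi_r)$, which does not depend on $z$. We
orient $V_m$ so that $\R f\oplus V_0\oplus\dots\oplus V_m$ has the standard
orientation. Each $V_r$ has a connection $\nabla$, obtained by projecting the
ordinary derivative $d$. Thus $f$ provides the following data at generic
points.

\begin{definition}
Frenet data on a coordinate domain of $M$ consist of oriented Euclidean plane
bundles $V_0,\dots,V_m$, with metric connections $\nabla$ and nowhere zero
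complex sections $\xi_0,\dots,\xi_m$, such that $\<\xi_0,\xi_0\>=0$,
$|\xi_0|^2=\lambda^2/2$, and $(\mathrm{Re}\,\xi_r,-\mathrm{Im}\,\xi_r)$ is a
positive frame of $V_r$ for $r<m$.
\end{definition}

Given Frenet data, we add a trivial line bundle $V_{-1}$ with a parallel real
unit section $\xi_{-1}$. On the orthogonal sum
$V=V_{-1}\oplus\dots\oplus V_m$ we define a complex linear operator $A$ by
\begin{gather*}
A\xi_r=\xi_{r+1}\quad(-1\leq r<m),\\
A\bar\xi_r=0\quad(0\leq r<m),\qquad AV_m=0,
\end{gather*}
and a real metric connection $D$ by
\begin{equation}\label{D}
D_\partial=\nabla_\partial+A-\bar A^*,\qquad
D_\db=\nabla_\db+\bar A-A^*.
\end{equation}
Here $\bar Av=\overline{A\bar v}$, so $\bar A^*$ is the transpose of $A$.

\textit{For the data of a minimal surface, $D=d$.} Indeed,
$\partial-\nabla_\partial$ is a skew-symmetric endomorphism of $V$ with zero
diagonal blocks. By (\ref{up}), the part of it that raises the index is $A$.
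Hence it equals $A-\bar A^*$.

\begin{lemma}\label{flat}
The connection $D$ of Frenet data is flat if and only if the Codazzi
equations
\begin{equation}\label{cod}
\nabla_\db\xi_0=\nabla_\partial\bar\xi_0,\qquad
\nabla_\db\xi_{r+1}=A\nabla_\db\xi_r-\bar A\nabla_\partial\xi_r
\quad(0\leq r<m)
\end{equation}
hold, and $R:=[\nabla_\partial,\nabla_\db]$ satisfies the Ricci equation
\begin{equation}\label{ric}
R=[A,A^*]-\overline{[A,A^*]}.
\end{equation}
\end{lemma}

\begin{proof}
The curvature $[D_\partial,D_\db]$ is skew-symmetric, so it vanishes if and
only if its parts raising the index by $2$, $1$ and $0$ vanish. These are
\[
[A,\bar A],\qquad C:=\nabla_\partial\bar A-\nabla_\db A,\qquad
R-[A,A^*]+[\bar A,\bar A^*].
\]
The first is zero, because $A\bar A=\bar AA=0$. Since $\bar C=-C$ and
$CV_m=0$, the second is zero exactly when $C\xi_r=0$ for $-1\leq r<m$. These
are the equations (\ref{cod}). The third gives (\ref{ric}).
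\end{proof}

\section{Hopf differentials and the $a$-invariants}
Consider Frenet data. If $(e,e')$ is a positive orthonormal frame of $V_r$,
$r\geq0$, then $\eta=(e-ie')/\sqrt2$ and $\bar\eta$ span two null line
bundles $V_r^+$ and $V_r^-$. They are parallel, Hermitian orthogonal and
independent of the frame. We decompose $\xi_r=\xi_r^++\xi_r^-$ accordingly.
The \textit{Hopf differentials} and the \textit{$a$-invariants} are
\begin{equation}\label{adef}
\Phi_r=\<\xi_r,\xi_r\>\,dz^{2r+2},\qquad
a_r^\pm=\sqrt8\,\lambda^{-r-1}|\xi_r^\pm|.
\end{equation}
In particular $a_0^+=2$, $a_0^-=0$, and $\Phi_r$ vanishes exactly where
$a_r^+a_r^-$ does. We use the abbreviations
\begin{equation}\label{abbr}
\begin{gathered}
b_r^2=2^{r-1}\big((a_r^+)^2+(a_r^-)^2\big),\qquad
\rho_r=\frac{(a_r^+)^2-(a_r^-)^2}{(a_r^+)^2+(a_r^-)^2},\\
\gamma_0=1,\qquad
\gamma_r=\frac{b_r^2}{\rho_{r-1}^2b_{r-1}^2}\quad(1\leq r\leq m),\qquad
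\gamma_{m+1}=0.
\end{gathered}
\end{equation}
Then
\begin{equation}\label{wedge}
|\xi_r|^2=2^{-r-2}\lambda^{2r+2}b_r^2,\qquad
\xi_r\wedge\bar\xi_r=\rho_r|\xi_r|^2\,\eta\wedge\bar\eta .
\end{equation}
The condition on the orientations says that $\rho_r>0$ for $r<m$, while
$\rho_m$ may have either sign.

For a minimal surface these are the invariants of \cite{V3}. In the notation
used there, with $e_1$ pointing along $\partial+\db$, one has
\[
\xi_r=\tfrac12\lambda^{r+1}
\big(\overline H_{2r+1}e_{2r+1}+\overline H_{2r+2}e_{2r+2}\big),
\qquad a_r^\pm=|\overline H_{2r+1}\pm i\overline H_{2r+2}|.
\]
Thus $b_r=\|B_r\|$, and $K_r^\perp=2^{-r}\rho_rb_r^2$ is the $r$-th normal
curvature. By (\ref{wedge}), $n$ is odd if and only if $\rho_m\equiv0$. A
reflection of $\R^{2m+3}$ interchanges $a_m^+$ and $a_m^-$, and preserves the
other $a$-invariants and all $\Phi_r$.

\begin{definition}
A minimal surface is exceptional if $\Phi_1,\dots,\Phi_m$ are holomorphic on
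$M^*$.
\end{definition}

We call a section $s$ \textit{holomorphic} if $\nabla_\db s=0$. If $\xi_r$ is
holomorphic, then so are $\xi_r^\pm$. For a holomorphic section $s$ of one of
the line bundles $V_r^\pm$, differentiating $|s|^2$ gives, where $s\neq0$,
\begin{equation}\label{line}
\nabla_\partial s=(\partial\log|s|^2)\,s,\qquad\text{hence}\qquad
Rs=-(\partial\db\log|s|^2)\,s.
\end{equation}

\begin{lemma}\label{beta}
Suppose that $\xi_r$ is holomorphic for some $0\leq r<m$, and write
$\nabla_\partial\xi_r=\alpha_r\xi_r+\beta_r\bar\xi_r$. Then $\beta_r\equiv0$
if and only if $d\rho_r\equiv0$. The equation for $\xi_{r+1}$ in (\ref{cod})
reads
\begin{equation}\label{cod2}
\nabla_\db\xi_{r+1}=-\beta_r\bar\xi_{r+1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_r>0$, the section $\xi_r^+$ has no zeros. Where $\xi_r^-\neq0$,
(\ref{line}) shows that $\beta_r=0$ if and only if
$\partial\log(|\xi_r^-|/|\xi_r^+|)=0$, that is, $d\rho_r=0$. In the interior
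of the zero set of $\xi_r^-$ we have $\beta_r=0$ and $\rho_r=1$. These two
open sets have dense union, which proves the first claim. The second follows
from $\bar A\xi_r=0$ and $\bar A\bar\xi_r=\bar\xi_{r+1}$.
\end{proof}

As a consequence we recover a result of \cite{V2}.

\begin{proposition}\label{exc}
For a minimal surface, the following conditions on $M^*$ are equivalent:

(i) $\Phi_1,\dots,\Phi_m$ are holomorphic.

(ii) $\xi_0,\dots,\xi_m$ are holomorphic.

(iii) $\rho_0,\dots,\rho_{m-1}$ are locally constant.
\end{proposition}

\begin{proof}
By (\ref{min}), $\xi_0$ is holomorphic. Suppose that $\xi_r$ is holomorphic,
with $r<m$. As $D=d$ is flat, (\ref{cod2}) holds, and so
\[
\db\<\xi_{r+1},\xi_{r+1}\>=-2\beta_r|\xi_{r+1}|^2 .
\]
Therefore the holomorphicity of $\Phi_{r+1}$, the holomorphicity of
$\xi_{r+1}$ and the local constancy of $\rho_r$ are each equivalent to
$\beta_r\equiv0$. The claim follows by induction on $r$.
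\end{proof}

The next proposition contains the main computation.

\begin{proposition}\label{key}
Consider Frenet data for which $\xi_0,\dots,\xi_m$ are holomorphic and
$\rho_0,\dots,\rho_{m-1}$ are constant. Then $D$ is flat if and only if
\begin{equation}\label{sys}
\Delta\log a_r^\pm=(r+1)K\mp\rho_r(\gamma_r-\gamma_{r+1}),
\qquad 0\leq r\leq m,
\end{equation}
wherever $a_r^\pm\neq0$.
\end{proposition}

\begin{proof}
The Codazzi equations hold by Lemma \ref{beta}, so we only have to examine
(\ref{ric}). Both of its sides are skew-symmetric and preserve each $V_r$. In
particular they vanish on $V_{-1}$.

The restriction of $A$ to $V_r$ has rank at most one, and its squared norm is
$\lambda^2\gamma_{r+1}/2$. This is clear for $r=-1$ and $r=m$. For the other
$r$, the kernel is $\C\bar\xi_r$, whose distance from $\xi_r$ is
$\rho_r|\xi_r|$ by (\ref{wedge}). The squared norm is therefore
$|\xi_{r+1}|^2/(\rho_r^2|\xi_r|^2)=\lambda^2\gamma_{r+1}/2$.

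Fix $0\leq r\leq m$, and let $P$ be the Hermitian projection of $V_r$ onto
$\C\xi_r$. Then $\bar P$ is the projection onto $\C\bar\xi_r$, and on $V_r$
we have
\[
AA^*=\tfrac12\lambda^2\gamma_rP,\qquad
A^*A=\tfrac12\lambda^2\gamma_{r+1}(I-\bar P).
\]
So (\ref{ric}) becomes
$R=\frac12\lambda^2(\gamma_r-\gamma_{r+1})(P-\bar P)$. Write
$\xi_r/|\xi_r|=p\eta+q\bar\eta$. In the basis $\eta,\bar\eta$,
\[
P-\bar P=
\begin{pmatrix}|p|^2&p\bar q\\ \bar pq&|q|^2\end{pmatrix}-
\begin{pmatrix}|q|^2&p\bar q\\ \bar pq&|p|^2\end{pmatrix}=
\begin{pmatrix}\rho_r&0\\0&-\rho_r\end{pmatrix}.
\]
Thus (\ref{ric}) says that $R$ acts on $V_r^\pm$ as the scalar
$\pm\frac12\lambda^2\rho_r(\gamma_r-\gamma_{r+1})$, which is Asperti's
formula \cite{A}. Being skew-symmetric, $R$ acts on $V_r^+$ and $V_r^-$ by
opposite scalars, so either sign implies the other. On the other hand, where
$a_r^\pm\neq0$, (\ref{adef}) and (\ref{line}) show that $R$ acts on $V_r^\pm$
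as
\[
-\partial\db\log|\xi_r^\pm|^2
=\tfrac12\lambda^2\big((r+1)K-\Delta\log a_r^\pm\big).
\]
Since $a_r^+$ and $a_r^-$ have no common zero, the proposition follows.
\end{proof}

\section{The characterisation of exceptional surfaces}
Following \cite{EGT}, a function $a:M\to[0,\infty)$ is of \textit{absolute
value type (AVT)} if locally $a=|g|e^u$, with $g$ holomorphic and $u$ smooth
and real. Either $a\equiv0$, or its zeros are isolated. Equations for AVT
functions are understood to hold away from these isolated zeros, and an
equation for $\Delta\log a$ is omitted if $a\equiv0$.

To pass through non-generic points we use the real analytic case of a well
known lemma (cf.\ \cite{Ch}).

\begin{lemma}\label{zero}
Let $s\not\equiv0$ be a real analytic vector valued function near $0\in\C$
with $\db s=Ls$, where $L$ is a real analytic matrix. Then $s=z^k\hat s$,
where $k\geq0$, $\hat s$ is real analytic and $\hat s(0)\neq0$.
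\end{lemma}

\begin{proof}
Expand $s$ and $L$ as power series in $z$ and $w=\bar z$, and write
$s=z^k\hat s$ with $k$ maximal. Then $\partial_w\hat s=L\hat s$. Hence
$w\mapsto\hat s(0,w)$ is a non-trivial solution of a linear ordinary
differential equation, and cannot vanish at $w=0$.
\end{proof}

The two theorems below are Theorems 2 and 3 of \cite{V3}.

\begin{theorem}\label{main1}
Let $f:(M,ds^2)\to\S^n$ be an exceptional surface and $m=[(n-1)/2]$. Then
$\rho_0,\dots,\rho_{m-1}$ are constants in $(0,1]$, and the $a$-invariants
extend to AVT functions on $M$ that satisfy (\ref{sys}).
\end{theorem}

Let us write this in the form given in \cite{V3}. By (\ref{abbr}),
\[
a_r^-=\sqrt{\frac{1-\rho_r}{1+\rho_r}}\;a_r^+,\qquad
b_r=\sqrt{\frac{2^r}{1+\rho_r}}\;a_r^+,\qquad 0\leq r<m.
\]
For $r=0$, (\ref{sys}) is the Gauss equation $b_1^2=2(1-K)$, which gives
$a_1^+=\sqrt{(1+\rho_1)(1-K)}$. The remaining equations are
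\begin{align*}
\Delta\log a_r^\pm&=(r+1)K\mp\Big(
\frac{\rho_rb_r^2}{\rho_{r-1}^2b_{r-1}^2}
-\frac{b_{r+1}^2}{\rho_rb_r^2}\Big),\qquad 1\leq r<m,\\
\Delta\log a_m^\pm&=(m+1)K\mp\frac{2^mK_m^\perp}{\rho_{m-1}^2b_{m-1}^2}.
\end{align*}

These conditions are also sufficient.

\begin{theorem}\label{main2}
Let $(M,ds^2)$ be simply connected and $m\geq1$. Put $a_0^+=2$, $a_0^-=0$,
and for $1\leq r\leq m$ let $a_r^+,a_r^-$ be AVT functions, not both
identically zero. With the notation (\ref{abbr}), assume that
$\rho_1,\dots,\rho_{m-1}$ are positive constants and that (\ref{sys}) holds.
Let $n=2m+1$ if $a_m^+\equiv a_m^-$, and $n=2m+2$ otherwise. Let $t$ be the
number of indices $r$ with $a_r^+a_r^-\not\equiv0$.

Then there are substantial exceptional surfaces
$f_\theta:(M,ds^2)\to\S^n$, $\theta\in\R^t$, with $a$-invariants $a_r^\pm$
and with exactly $t$ Hopf differentials that are not identically zero. Every
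minimal surface $(M,ds^2)\to\S^n$ with these $a$-invariants is congruent to
some $f_\theta$. Moreover, $f_\theta$ and $f_{\theta'}$ are congruent if and
only if $\theta-\theta'\in2\pi\mathbb{Z}^t$.
\end{theorem}

In \cite{V3} the last pair of functions is written as
$a_m^\pm=(2^{-m}b_m^2\pm K^\perp)^{1/2}$, with $K^\perp$ of arbitrary sign.
This corresponds to $K^\perp=2^{-m}\rho_mb_m^2$. The assumption made there
that $K\leq1$ and $K\not\equiv1$ is contained in the Gauss equation.

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{exc} and \ref{key}, on $M^*$ the $\xi_r$ are
holomorphic, $\rho_0,\dots,\rho_{m-1}$ are locally constant, and (\ref{sys})
holds. It remains to deal with the other points.

We show by induction that the $V_r$ extend to oriented real analytic
subbundles of $M\times\R^{2m+3}$. Suppose that $V_{-1},\dots,V_{r-1}$ have
been extended, where $0\leq r<m$, and let $Q$ be the projection onto the
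orthogonal complement of their sum. Then $\xi_r=Q\partial^{r+1}f$ is real
analytic on every coordinate domain of $M$. By (\ref{D}), we have
$Q\db\xi_r=\nabla_\db\xi_r+\bar A\xi_r=0$ on $M^*$, and hence $Q\db\xi_r=0$
everywhere. Therefore
\[
\db\xi_r=\db(Q\xi_r)=(\db Q)\xi_r .
\]
By Lemma \ref{zero}, in a coordinate centred at any given point we have
$\xi_r=z^k\hat\xi_r$ with $\hat\xi_r(0)\neq0$. So the function
\[
\rho_r^2=1-|\<\hat\xi_r,\hat\xi_r\>|^2/|\hat\xi_r|^4
\]
extends smoothly to $M$. Its differential vanishes on the dense set $M^*$,
and thus $\rho_r$ is a positive constant. It follows that
$\mathrm{Re}\,\hat\xi_r$ and $-\mathrm{Im}\,\hat\xi_r$ are independent also
at $z=0$, and they extend $V_r$ with its orientation. Finally, $V_m$ extends
as the orthogonal complement of the other bundles.

The Hermitian projections $Q^\pm$ onto $V_r^\pm$, $0\leq r\leq m$, are now
real analytic on $M$. The sections $\xi_r^\pm=Q^\pm\partial^{r+1}f$ are
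holomorphic, so $\db\xi_r^\pm=(\db Q^\pm)\xi_r^\pm$ as before. By Lemma
\ref{zero}, the functions $a_r^\pm$ are AVT. The equations (\ref{sys}) extend
from $M^*$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Interchanging $a_m^+$ and $a_m^-$ preserves (\ref{sys}) and corresponds to a
reflection, so we may assume that $a_m^+\not\equiv0$. Then no $a_r^+$
vanishes identically. By a \textit{realisation} we mean a minimal isometric
immersion of a connected open subset of $M$ into $\S^{2m+2}$, substantial
there or in a great hypersphere, which has the given $a$-invariants.

\textit{(i) Local existence.} Every point of $M$ is the centre of a
coordinate disc $U$ on which
\[
\lambda^{r+1}a_r^+=\sqrt8\,|z|^{k_r}e^{u_r}
\quad\text{and, unless $a_r^-\equiv0$,}\quad
\lambda^{r+1}a_r^-=\sqrt8\,|z|^{l_r}e^{v_r},
\]
with integers $k_r,l_r\geq0$ and smooth real functions $u_r,v_r$. If
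$a_r^-\not\equiv0$, the sum of the two equations (\ref{sys}) says that
$u_r+v_r$ is harmonic. We then write $u_r+v_r=\mathrm{Re}\,F_r$ with $F_r$
holomorphic, and put $h_r=z^{l_r}e^{F_r}$. If $a_r^-\equiv0$, we put $h_r=0$.

For $0\leq r\leq m$, let $V_r=U\times\R^2$ and $\eta_r=(1,-i)/\sqrt2$. Define
a metric connection and a section by
\begin{equation}\label{model}
\begin{aligned}
\nabla\eta_r&=(\partial u_r\,dz-\db u_r\,d\bar z)\,\eta_r,\\
\xi_r&=z^{k_r}e^{u_r}\eta_r+e^{i\theta_r}h_re^{-u_r}\bar\eta_r .
\end{aligned}
\end{equation}
The real constant $\theta_r$ matters only for the $t$ indices with
$h_r\not\equiv0$, and these constants form $\theta\in\R^t$. The sections
$e^{u_r}\eta_r$ and $e^{-u_r}\bar\eta_r$ are holomorphic, and hence so is
$\xi_r$. On $U\smallsetminus\{0\}$ we obtain Frenet data with the given
$a$-invariants. Their connection $D$ is flat by Proposition \ref{key}.

We claim that $A$, and with it $D$, extends smoothly over $0$. By
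(\ref{model}), $\xi_r=z^{\nu_r}\hat\xi_r$ with $\hat\xi_r$ smooth and nowhere
zero. For $r<m$, the section $\hat\xi_r$ and its conjugate form a frame of
$V_r$ on all of $U$, because $\rho_r$ is a positive constant. The operator
$A$ annihilates the conjugate, and
\[
A\hat\xi_r=z^{\nu_{r+1}-\nu_r}\hat\xi_{r+1}.
\]
Now $\Delta\log a_r^+$ is bounded near $0$. Starting from $\gamma_0=1$, the
equations (\ref{sys}) show in turn that $\gamma_1,\dots,\gamma_m$ are bounded
near $0$. But $\gamma_{r+1}$ is $|z|^{2(\nu_{r+1}-\nu_r)}$ times a positive
smooth function. Hence $\nu_{r+1}\geq\nu_r$, which proves the claim.

Thus $D$ is a flat metric connection on the disc $U$. A parallel positive
orthonormal frame identifies $(V,D)$ with $(U\times\R^{2m+3},d)$, and
$\xi_{-1}$ becomes a map $f=f^U_\theta:U\to\S^{2m+2}$. By (\ref{D}),
\[
\partial f=\xi_0,\qquad \db\partial f=-A^*\xi_0=-|\xi_0|^2f,
\]
so $f$ is isometric and minimal. Also by (\ref{D}) and induction,
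\[
\partial^{r+1}f\equiv\xi_r\pmod{V_{-1}\oplus\dots\oplus V_{r-1}},
\qquad 0\leq r\leq m.
\]
Hence, away from $0$, we have $O_r=V_{-1}\oplus\dots\oplus V_r$ for $r<m$ and
$\dim O_m\geq2m+2$, and the Frenet data of $f$ are (\ref{model}). So
$f^U_\theta$ is a realisation, with Hopf differentials
\begin{equation}\label{hopf}
\Phi_r=2e^{i\theta_r}z^{k_r}h_r\,dz^{2r+2}.
\end{equation}

\textit{(ii) Local uniqueness.} Let $\tilde f$ be a realisation on a
connected open set $W\subset U$. We show that $\tilde f=T\circ f^U_\theta$ on
$W$ for some $\theta$ and some $T\in SO(2m+3)$. By analyticity, we may assume
that $W$ is a disc in $U\smallsetminus\{0\}$ consisting of generic points of
$\tilde f$.

By Proposition \ref{exc}, the sections $\tilde\xi_r$ of $\tilde f$ are
holomorphic. Put
\[
\zeta_r=z^{-k_r}e^{-u_r}\tilde\xi_r^+,
\]
which is a unit section of $\tilde V_r^+$. Since $e^{u_r}\zeta_r$ is
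holomorphic, (\ref{line}) gives
$\nabla\zeta_r=(\partial u_r\,dz-\db u_r\,d\bar z)\zeta_r$. Then
$e^{-u_r}\bar\zeta_r$ is holomorphic too, and so
$\tilde\xi_r^-=\tilde h_re^{-u_r}\bar\zeta_r$ for a holomorphic function
$\tilde h_r$ with $|\tilde h_r|=|h_r|$. Consequently
$\tilde h_r=e^{i\theta_r}h_r$ for a real constant $\theta_r$.

The Frenet data of $\tilde f$ are therefore given by (\ref{model}), with
$\zeta_r$ in place of $\eta_r$. The orientation preserving bundle isometry
$T$ defined by $f^U_\theta\mapsto\tilde f$ and $\eta_r\mapsto\zeta_r$
preserves $\nabla$ and $A$, so it commutes with $d$. This means that $T$ is
constant.

\textit{(iii) The global statement.} By (i) and (ii), the germ of a
realisation at any point of one of the discs $U$ extends to a realisation on
$U$. The extension is unique by analyticity. Hence the germs of realisations
form a covering space of $M$. As $M$ is simply connected, every germ extends
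to a realisation on $M$.

Fix one disc $U$, and let $f_\theta$ be the extension of $f^U_\theta$. It is
exceptional by Proposition \ref{exc}, and its $r$-th Hopf differential
vanishes identically exactly when $a_r^+a_r^-$ does. It lies in a great
hypersphere, which we may take to be $\S^{2m+1}$, if and only if
$\rho_m\equiv0$. So it is substantial in $\S^n$. By (ii), any realisation on
$M$ agrees with some $T\circ f_\theta$ on $U$, and hence on $M$. Finally,
(\ref{model}) depends only on $\theta$ modulo $2\pi\mathbb{Z}^t$, and by
(\ref{hopf}) this class is determined by the Hopf differentials, which are
invariant under congruences.
\end{proof}

\end{document}
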